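# Superheating field of type-I superconductors: Large-order behavior and exact summation of the small-κ expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The superheating field $H_{\rm sh}$ of a superconducting half-space is studied within Ginzburg-Landau theory for small $\kappa$. Matched asymptotic expansions give a formal series $H_{\rm sh}\sim2^{-3/4}\kappa^{-1/2}\sum c_n\kappa^n$, of which two terms have been justified rigorously. We justify every term and prove that the series diverges, with $c_n\sim(-1)^{n+1}(2/\pi)e^{-15/8}\,n!/(\sqrt2\ln2)^{n+1}$. For all sufficiently small $\kappa$ its Borel sum is nevertheless exactly the superheating field, and it can be rearranged into a convergent series. We also find the best accuracy attainable by truncation, including the prefactor. Finally, we verify that three-dimensional perturbations do not lower the threshold in this regime.

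## I. Introduction

The Meissner state of a type-I superconductor survives above the thermodynamic critical field $H_c$ as a metastable state. The field $H_{\rm sh}$ at which it is lost depends, in Ginzburg-Landau (GL) theory, only on the ratio $\kappa$ of the penetration depth to the coherence length. Measurements of $H_{\rm sh}$ are therefore used to determine $\kappa$. We consider a half-space in a parallel field, and measure fields in units of $\sqrt2H_c$.

Ginzburg [1] found the scaling $H_{\rm sh}\propto\kappa^{-1/2}$ for small $\kappa$, the Orsay group [2] found the coefficient, and Parr [3] found the first correction. Dolgert, Di Bartolo, and Dorsey [4] used matched asymptotic expansions to obtain five terms of the series

$$
\Phi(\kappa)\equiv2^{3/4}\kappa^{1/2}H_{\rm sh}\sim\sum_{n\ge0}c_n\kappa^n=1+\frac{15\sqrt2}{32}\kappa-\frac{325}{1024}\kappa^2+\cdots . \tag{1.1}
$$

Their Padé approximant agrees well with the numerical results of Transtrum, Catelani, and Sethna [5]. Del Castillo [6] carried the formal matching to all orders. The first term of (1.1) was proved by Bolley and Helffer [7], and the second by Del Castillo [8]. We know of no proof of the later terms, and of no result on whether the series converges or determines $H_{\rm sh}$.

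In this paper we settle these questions. Let

$$
A=\sqrt2\ln2\approx0.980,\qquad C=\frac2\pi e^{-15/8}\approx0.0976 .
$$

**Theorem.** *The expansion (1.1) is valid to every order, and there is a $\kappa_0>0$ with the following properties.*

*(a) As $N\to\infty$, uniformly for $0<\kappa\le\kappa_0$,*

$$
\Phi(\kappa)-\sum_{n<N}c_n\kappa^n=(-1)^{N+1}\frac{C\,N!\,\kappa^N}{A^N(A+N\kappa)}\left[1+O\!\left(\frac{\ln N}{N}\right)\right]. \tag{1.2}
$$

*In particular the series diverges for every $\kappa\ne0$, since*

$$
c_n=(-1)^{n+1}\frac{C\,n!}{A^{n+1}}\left[1+O\!\left(\frac{\ln n}{n}\right)\right]. \tag{1.3}
$$

*(b) The Borel transform $B(\zeta)=\sum c_n\zeta^n/n!$ continues analytically along the positive axis, and for $0<\kappa\le\kappa_0$*

$$
H_{\rm sh}=2^{-3/4}\kappa^{-3/2}\int_0^\infty e^{-\zeta/\kappa}B(\zeta)\,d\zeta . \tag{1.4}
$$

*(c) In the same range $H_{\rm sh}$ is given by the absolutely convergent series*

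$$
H_{\rm sh}=2^{-3/4}\kappa^{-1/2}\left[1+\sum_{n\ge0}\frac{d_n\,\kappa^{n+1}}{\prod_{j=1}^n(1+j\kappa)}\right],\qquad d_n=\sum_{j=0}^n{n\brack j}c_{j+1}, \tag{1.5}
$$

*where ${n\brack j}$ are the unsigned Stirling numbers of the first kind.*

Several of our tools are borrowed. Obtaining large orders from a discontinuity at negative coupling is the method of Bender and Wu [9]. Comparing solutions in overlapping complex sectors is the method of Ramis and Sibuya [10], which has been applied to singular perturbations [11]. The invariant surface used below is of the type introduced by Fenichel [12]. The main new step is to calculate the discontinuity, with its prefactor, across the nonlinear boundary layer.

The paper is arranged as follows. In Sec. II we reduce the GL equations and derive bounds valid for all $\kappa$. In Sec. III we construct the solutions for complex $\kappa$ and justify (1.1). Section IV contains the calculation of the discontinuity, and Sec. V completes the proof of the theorem. Stability is treated in Sec. VI, and Sec. VII discusses the results.

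## II. Reduction of the Ginzburg-Landau equations

With lengths in units of the penetration depth, the order parameter $f>0$ and the vector potential $q$ satisfy

$$
\kappa^{-2}f''=f(q^2+f^2-1),\qquad q''=f^2q\qquad(x>0), \tag{2.1}
$$

with $f'(0)=0$, $q'(0)=H>0$, and $(f,q)\to(1,0)$ as $x\to\infty$. We define $H_{\rm sh}$ as the supremum of the fields $H$ for which such a solution exists.

*Monotonicity.* We first recall the standard properties of solutions. The function $q^2$ is strictly convex and tends to zero, so $q<0<q'$. At a maximum of $f$ with $f\ge1$ we would have $f'=0$ and $f''>0$, so $f<1$.

Suppose $f'=0$ and $q^2+f^2-1\le0$ at some point. Both quantities then become negative and stay negative, contradicting $f\to1$. Hence $f''>0$ at every critical point, so $f''(0)>0$ and $f'>0$ for $x>0$.

Since the second derivatives are bounded, $f'$ and $q'$ tend to zero. This gives the first integral

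$$
\kappa^{-2}f'^2+q'^2=f^2q^2+\tfrac12(1-f^2)^2 . \tag{2.2}
$$

*New variables.* Put $\epsilon=\kappa/\sqrt2$ and

$$
\rho=f^2=1-e^{-z},\qquad g(z)=\frac{1-\rho}{\rho}=\frac1{e^z-1},\qquad \sigma=\frac{\epsilon q^2}{1-\rho}.
$$

Define $w$ and $u$ by

$$
f'=\epsilon(1-\rho)(1-\sigma w),\qquad q'=-fuq .
$$

A dot will denote differentiation with respect to $\tau=2\int_0^xf\,dx$. In terms of $P=\sigma w$, the first GL equation is $\dot P=-\sigma+\epsilon P(2-P)$. Together with the definitions, this gives

$$
\dot z=\epsilon(1-\sigma w),\qquad \dot\sigma=-(u-\epsilon+\epsilon\sigma w)\sigma,\qquad \dot w=(u+\epsilon)w-1, \tag{2.3}
$$

while (2.2) becomes

$$
u=\left[1+\epsilon gw\left(1-\tfrac12\sigma w\right)\right]^{1/2}. \tag{2.4}
$$

Conversely, a real solution of (2.3) and (2.4) with $z,\sigma,u>0$ gives the first GL equation and (2.2). Differentiating (2.2) then gives the second GL equation.

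At $x=0$ the boundary conditions read

$$
\sigma w=1,\qquad \epsilon H^2=\rho(1-\rho)\sigma+\tfrac12\epsilon(1-\rho)^2 . \tag{2.5}
$$

*Bounds.* A subscript $0$ will denote an initial value. Since $f$ increases,

$$
q'^2=\int_x^\infty f^2(-q^2)'\,dx>f^2q^2 .
$$

Thus $u>1$, and (2.4) together with $f'\ge0$ gives $0<P\le1$.

If $(1+\epsilon)w\ge1$ at some time, the last equation of (2.3) forces $w\to\infty$. Then $\dot P\ge P(\epsilon-1/w)$ makes $P$ unbounded, which is impossible. Therefore $0<w<1/(1+\epsilon)$, and so $u<1+\epsilon g_0/2$.

If $(1+\epsilon+\epsilon g_0/2)w\le1$ at some time, the same equation drives $w$ negative, which is also impossible. Since $\sigma_0=1/w_0$, we conclude that

$$
1+\epsilon<\sigma_0<1+\epsilon+\tfrac12\epsilon g_0,\qquad \epsilon H^2<(1-\rho_0)(\rho_0+\epsilon). \tag{2.6}
$$

Maximizing over $\rho_0$ gives, for every $\kappa>0$,

$$
H_{\rm sh}\le2^{-3/4}\kappa^{-1/2}\left(1+\kappa/\sqrt2\right). \tag{2.7}
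$$

## III. Asymptotic expansion to all orders

We now allow all variables to be complex, and take $|\epsilon|$ sufficiently small throughout. The last two equations of (2.3) have the form

$$
\dot\sigma=-(1+\epsilon a)\sigma,\qquad \dot w=w-1+\epsilon b, \tag{3.1}
$$

where $a=(u-1)/\epsilon-1+\sigma w$ and $b=w+w(u-1)/\epsilon$. The function $g$ is bounded away from its poles $2\pi i\mathbb Z$. Hence $a$ and $b$ are holomorphic, with derivatives of each fixed order bounded uniformly in $\epsilon$, on the set

$$
{\rm dist}(z,2\pi i\mathbb Z)>\tfrac1{50},\qquad|\sigma|<5,\qquad|w|<3 .
$$

For each of the four angles $\theta=\pm\pi/4,\ \pm3\pi/4$, let $S_\theta$ be the sector $|\arg\epsilon-\theta|<\pi/3$ of small nonzero $\epsilon$. Let $Z_\theta(d)$ be the set of $z$ for which the ray $z+e^{i\theta}[0,\infty)$ lies at distance greater than $d$ from $2\pi i\mathbb Z$.

*Invariant surfaces.* We claim that for each $\theta$ the system (2.3) has an invariant surface

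$$
w=W_\theta(z,\sigma;\epsilon)=1+O(\epsilon),
$$

holomorphic for $z\in Z_\theta(1/20)$, $|\sigma|<4$, and $\epsilon\in S_\theta$, with a uniform error bound.

To construct it, set $\tau=\lambda t$ with $\lambda=e^{i\theta}/\epsilon$ and $t\ge0$. Then ${\rm Re}\,\lambda>1/(2|\epsilon|)$. Write $z=z_0+e^{i\theta}t+\xi(t)$ and consider

$$
\begin{aligned}
\xi(t)&=-e^{i\theta}\int_0^t\sigma w\,dt',\\
\sigma(t)&=\sigma_0e^{-\lambda t}-e^{i\theta}\int_0^te^{-\lambda(t-t')}a\sigma\,dt',\\
w(t)&=1-e^{i\theta}\int_t^\infty e^{-\lambda(t'-t)}b\,dt' .
\end{aligned}\tag{3.2}
$$

Use the norm $\sup_t\max\{|\xi|,\,e^{t/(4|\epsilon|)}|\sigma|,\,|w|\}$ on continuous functions. On the closed ball of radius $1/50$ about $(0,\sigma_0e^{-\lambda t},1)$, the arguments of $a$ and $b$ stay in the set above. Each integral contains an exponential decaying at a rate of at least $1/(4|\epsilon|)$, so its norm and its Lipschitz constant are $O(\epsilon)$.

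Thus (3.2) has a unique solution in the ball, lying within $O(\epsilon)$ of the center, and this solves (2.3). Define $W_\theta(z_0,\sigma_0;\epsilon)=w(0)$. It is holomorphic, being a uniform limit of holomorphic iterates.

A small time translate of the solution satisfies (3.2) with the translated initial data, and lies in the corresponding ball. Uniqueness therefore gives invariance. Differentiating along the flow, we find that $W=W_\theta$ obeys

$$
\partial_\sigma(\sigma W)=\frac{1-\epsilon W+\epsilon(1-\sigma W)(W_z+\sigma W_\sigma)}{\left[1+\epsilon gW(1-\sigma W/2)\right]^{1/2}} . \tag{3.3}
$$

Complex conjugation exchanges $W_\theta$ and $W_{-\theta}$. By Cauchy's inequalities, the derivatives of $W$ in $z$ and $\sigma$ are $O(\epsilon)$ for $z\in Z_\theta(1/10)$ and $|\sigma|\le3$.

From now on $\tau$ is real. A trajectory on the surface with $|\sigma_0|\le2$ satisfies

$$
\sigma=\sigma_0e^{-\tau+O(\epsilon\tau)},\qquad z=z_0+\epsilon\tau+O(\epsilon) \tag{3.4}
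$$

for as long as $z$ remains in $Z_\theta(1/10)$.

*Repulsion from the surface.* Take any solution of (2.3) with $z\in Z_\theta(1/10)$, $|\sigma|\le3$, and $|w|\le2$. The deviation $D=w-W(z,\sigma)$ obeys

$$
\dot D=w-1+\epsilon b-\epsilon(1-\sigma w)W_z+(1+\epsilon a)\sigma W_\sigma .
$$

The right side vanishes at $w=W$, and its $w$ derivative is $1+\epsilon(b_w+\sigma W_z+\sigma a_wW_\sigma)$. Averaging this derivative between $W$ and $w$ gives

$$
\dot D=M(z,\sigma,w)\,D, \tag{3.5}
$$

where $M-1$ and its first derivatives are $O(\epsilon)$. In particular, a solution that stays in this region for all $\tau\ge0$ has $D\equiv0$, since otherwise $D$ would be unbounded.

For $\epsilon>0$, ${\rm Re}\,z_0>1/2$, and $|\sigma_0|\le2$, the trajectory (3.4) stays in both regions $Z_{\pm\pi/4}(1/10)$. Hence $W_{\pi/4}=W_{-\pi/4}$ there, and this function is real for real arguments.

*The superheating field.* By Rouché's theorem, the boundary condition $\sigma W_\theta=1$ has a single root $\sigma=s_\theta(z)$ in $|\sigma|<2$. Both $s_\theta-1$ and $\partial_zs_\theta$ are $O(\epsilon)$. Following (2.5), define

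$$
G_\theta(z)=\rho(1-\rho)s_\theta(z)+\tfrac12\epsilon(1-\rho)^2 .
$$

Then

$$
\partial_zG_\theta=(1-\rho)\,[\,1-2\rho+O(\epsilon)\,] \tag{3.6}
$$

on the disk $U=\{|z-\ln2|\le1/20\}$. For $\epsilon>0$ this also holds uniformly for real $z>1/2$.

A second use of Rouché's theorem gives a unique critical point $z_\theta=\ln2+O(\epsilon)$ in $U$, at which $\partial_z^2G_\theta=-1/2+O(\epsilon)$. We obtain four bounded holomorphic functions

$$
\Phi_\theta=2\sqrt{G_\theta(z_\theta)}=1+O(\epsilon),\qquad\epsilon\in S_\theta . \tag{3.7}
$$

For small $\epsilon>0$ we now show that $\Phi_{\pm\pi/4}=\Phi$, omitting the index on $s$ and $G$. For each real $z_0>1/2$, the trajectory on the surface starting at $(z_0,s(z_0))$ is a solution of (2.1) with its boundary conditions, and $\epsilon H^2=G(z_0)$. By (3.6) the largest of these fields occurs at $z_*\equiv z_{\pm\pi/4}$. Moreover $G(z_*)\ge G(\ln2)>1/4$, by (2.6).

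Conversely, take any solution with $\epsilon H^2\ge1/4$. Equation (2.6) gives $(\rho_0-1/2)^2<\epsilon$ and $\sigma_0=1+O(\epsilon)$. Since $z$ increases and $\sigma$ decreases, the solution remains in the region $z>1/2$, $0<\sigma<2$, $0<w<1$. By (3.5) it lies on the surface, so it is one of the solutions just constructed. Therefore $\epsilon H_{\rm sh}^2=G(z_*)$, as required.

*The coefficients.* The right side of (3.3) is $1+\epsilon K$, with $K$ holomorphic in $\epsilon,g,\sigma,W,W_z,W_\sigma$. Thus

$$
W=1+\frac\epsilon\sigma\int_0^\sigma K\,d\sigma' . \tag{3.8}
$$

Suppose $W$ has an expansion with a locally uniform remainder $O(\epsilon^N)$. Its derivatives then do too, and (3.8) improves the remainder to $O(\epsilon^{N+1})$. By induction, all four $W_\theta$ have the same complete expansion $1+\sum_{n\ge1}\epsilon^nW^{(n)}$.

Because $dg/dz=-g(1+g)$, each $W^{(n)}$ is a polynomial in $g$ and $\sigma$ with rational coefficients. The first two are

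$$
W^{(1)}=-1-\frac g2+\frac{g\sigma}8,\qquad
W^{(2)}=1+2g+\frac{9g^2}8-\left(\frac{11g}{16}+\frac{21g^2}{32}\right)\sigma+\frac{3g^2\sigma^2}{32}.
$$

The roots $s_\theta$ and $z_\theta$ are simple, so they inherit complete expansions, and so does $\Phi_\theta$. Explicitly,

$$
s_\theta=1+\epsilon\left(1+\frac{3g}8\right)-\epsilon^2\left(\frac{11g}{16}+\frac{15g^2}{32}\right)+O(\epsilon^3),
$$

$$
z_\theta=\ln2-\frac78\epsilon+O(\epsilon^2),\qquad G_\theta(z_\theta)=\frac14+\frac{15}{32}\epsilon-\frac{25}{256}\epsilon^2+O(\epsilon^3). \tag{3.9}
$$

Hence $\Phi=1+\frac{15}{16}\epsilon-\frac{325}{512}\epsilon^2+\cdots$, in agreement with (1.1).

The agreement with the matched expansions [4,6] holds at every order. Their outer solution has $P=\sigma=0$. Their inner coefficients for $P$ and $\sigma$ are bounded by polynomials times $e^{-2F_0x}$, where $F_0$ is the leading surface value of $f$, and the leading term of $\sigma$ is a nonzero multiple of this exponential. The coefficients of $D$ therefore grow at most polynomially. By the formal version of (3.5), the first nonzero one would be a multiple of $e^{2F_0x}$. So $D$ vanishes at every order, and (2.5) yields the same series.

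## IV. Exponentially small differences between sectors

Adjacent sectors overlap along the coordinate half-axes. On such a half-axis let $\Delta(z,\sigma)=W_\theta-W_{\theta'}$. Subtracting the two equations $sW=1$ gives

$$
G_\theta-G_{\theta'}=-\rho(1-\rho)\,\Delta(z,s_\theta)\,[1+O(\epsilon)] . \tag{4.1}
$$

Let $\delta=\sup_U|G_\theta-G_{\theta'}|$. The critical points are nondegenerate, so Cauchy's inequality gives $z_\theta-z_{\theta'}=O(\delta)$. Since $G_{\theta'}$ is stationary at $z_{\theta'}$,

$$
\Phi_\theta-\Phi_{\theta'}=-\tfrac12\,\Delta\big(z_\theta,s_\theta(z_\theta)\big)\,[1+O(\epsilon)]+O(\delta^2). \tag{4.2}
$$

We have already seen that the difference vanishes on the positive axis.

### A. Imaginary κ

Let $\epsilon=i|\epsilon|$, $\theta=\pi/4$, and $\theta'=3\pi/4$. Follow the trajectory on $W_\theta$ from $z_0\in U$, $|\sigma_0|\le2$, until $\tau=5/|\epsilon|$. By (3.4) it satisfies

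$$
{\rm Re}\,z>0.6,\qquad 0.6<{\rm Re}\,z+{\rm Im}\,z<5.8 .
$$

It therefore stays in both $Z_\theta(1/10)$ and $Z_{\theta'}(1/10)$. Apply (3.5) with $W=W_{\theta'}$. The difference $\Delta$ grows by a factor of order $e^{5/|\epsilon|}$ and remains bounded, so its initial value is $O(e^{-5/|\epsilon|})$. Since $5\sqrt2>7$,

$$
\Phi_{\pi/4}-\Phi_{3\pi/4}=O(e^{-7/|\kappa|}). \tag{4.3}
$$

Conjugation gives the corresponding bound on the negative imaginary axis.

### B. Negative κ

Let $\epsilon=-1/m$ with $m\to+\infty$. We label $\theta=\pm3\pi/4$ by $\pm$, so that $\Delta=W_+-W_-$.

*Outer solution.* At $\sigma=0$ we have $u^2=1+\epsilon gW$, and (3.3) becomes the Riccati equation

$$
2\epsilon u_z=u^2-1-\epsilon gu .
$$

The substitution $u=(2/m)\psi_z/\psi$ turns it into

$$
\psi_{zz}+\frac{\psi_z}{2(e^z-1)}=\frac{m^2}4\psi . \tag{4.4}
$$

This is a hypergeometric equation in $e^z$. Its exponents at $e^z=0$ are $\nu$ and $\frac12-\nu$, where $\nu=\frac14\big(1+\sqrt{1+4m^2}\big)$.

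Along the rays in the directions $\pm3\pi/4$ we have $e^z\to0$ and $u_\pm=1+O(1/m)$. Any admixture of the exponent $\frac12-\nu$ would instead give a limit of $u_\pm$ close to $-1$. Hence

$$
\psi_\pm\propto e^{\nu z}\,{}_2F_1\!\left(\alpha,\beta;\alpha+\beta+\tfrac12;e^z\right),\qquad
\beta=\nu-\frac m2=\frac14+O(1/m),\qquad\alpha=m+\beta .
$$

For real $0.2\le z\le0.8$, the two rays select the values above ($+$) and below ($-$) the cut $e^z>1$. Euler's integral [13] shows that this hypergeometric function is a constant multiple of

$$
\int_0^\infty e^{-\alpha t}(1-e^{-t})^{\beta-1/2}(1-e^{z-t})^{-\beta}\,dt .
$$

Its two boundary values are $e^{\pm i\pi\beta}I_1+I_2$, where

$$
I_1=\int_0^z\frac{e^{-\alpha t}(1-e^{-t})^{\beta-1/2}}{(e^{z-t}-1)^{\beta}}\,dt,\qquad
I_2=e^{-\alpha z}\int_0^\infty\frac{e^{-\alpha t}(1-e^{-z-t})^{\beta-1/2}}{(1-e^{-t})^{\beta}}\,dt .
$$

With $\eta=I_2/I_1$ we obtain

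$$
u_+-u_-=\frac2m\,\partial_z\ln\frac{1+e^{-i\pi\beta}\eta}{1+e^{i\pi\beta}\eta}. \tag{4.5}
$$

By analytic continuation, (4.5) holds on the rectangle $0.2\le{\rm Re}\,z\le0.8$, $|{\rm Im}\,z|\le0.06$. Watson's lemma [13] applies to both integrals, uniformly on a neighborhood of this rectangle, and gives

$$
\eta=\frac{\Gamma(1-\beta)}{\Gamma(\beta+\frac12)}(\alpha\rho)^{2\beta-1/2}e^{-mz}\,[1+O(1/m)]
=e^{-mz}\left[1+O\!\left(\frac{\ln m}m\right)\right].
$$

Cauchy's inequality allows us to differentiate this estimate. Equation (4.5) then gives $u_+-u_-=4i\sin(\pi/4)\,e^{-mz}[1+O(\ln m/m)]$. Consequently

$$
\Delta(z,0)=\frac{u_+^2-u_-^2}{\epsilon g}=-\frac{4\sqrt2\,i\,m}{g(z)}\,e^{-mz}\left[1+O\!\left(\frac{\ln m}m\right)\right]. \tag{4.6}
$$

*Inner solution.* The boundary condition requires $\Delta$ at $\sigma\approx1$. Follow the trajectory on $W_+$ from $z_0\in U$, $|\sigma_0|\le2$, until $\tau_1=0.4\,m$. By (3.4) it stays in the rectangle and satisfies ${\rm Re}\,z\pm{\rm Im}\,z>0.2$. It therefore stays in both regions $Z_\pm(1/10)$.

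Apply (3.5) with $W=W_-$, and put $M_*(z,\sigma)=M(z,\sigma,W_+(z,\sigma))$. Then $\dot\Delta=M_*\Delta$. Applied to the trajectories with $\sigma\equiv0$, the same equation gives

$$
\epsilon\,\partial_z\Delta(z,0)=M_*(z,0)\,\Delta(z,0).
$$

The ratio $R=\Delta(z,\sigma)/\Delta(z,0)$ is well defined by (4.6), and it satisfies

$$
\dot R=\big[M_*(z,\sigma)-(1-\sigma W_+)M_*(z,0)\big]R=\big[\sigma+O(\epsilon\sigma)\big]R .
$$

Now $\dot\sigma=-\sigma+O(\epsilon\sigma)$ and $\int|\sigma|\,d\tau=O(1)$. Integrating,

$$
R(0)=R(\tau_1)\exp\left[-\sigma_0+\sigma(\tau_1)+O(\epsilon)\right]. \tag{4.7}
$$

*Matching.* At $\tau_1$ we have $\sigma=O(e^{-0.4m})$ and ${\rm Re}\,z<0.35$. Thus $\Delta(z,\sigma)-\Delta(z,0)=O(e^{-0.4m})$, whereas $|\Delta(z,0)|\ge e^{-0.35m}$ by (4.6). It follows that $R(\tau_1)=1+O(e^{-m/20})$, and (4.7) yields

$$
\Delta(z,\sigma)=e^{-\sigma}\Delta(z,0)\,[1+O(1/m)]\qquad(z\in U,\ |\sigma|\le2). \tag{4.8}
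$$

We insert (4.6) and (4.8) into (4.2). At $z_+$ both $g$ and $s_+$ equal $1+O(1/m)$, and (3.9) gives

$$
e^{-mz_+}=2^{-m}e^{-7/8}\,[1+O(1/m)] .
$$

Also $\delta=O(me^{-0.64m})$, so $\delta^2$ is exponentially smaller than $2^{-m}$. The result is

$$
\Phi_+-\Phi_-=2\sqrt2\,i\,e^{-15/8}\,m\,2^{-m}\,[1+O(\ln m/m)] .
$$

In terms of $\kappa=-k$, so that $m=\sqrt2/k$, this reads

$$
\omega(k)\equiv\frac{\Phi_+-\Phi_-}{2\pi i}=\frac Ck\,e^{-A/k}\left[1+O\!\left(k\ln\frac1k\right)\right]. \tag{4.9}
$$

The constant $e^{-15/8}$ thus has two sources. The nonlinear boundary layer supplies $e^{-1}$, and the shift of the optimal surface order parameter supplies $e^{-7/8}$.

## V. Large-order behavior and summation

*Dispersion relation.* Regard the $\Phi_\theta$ as functions of $\kappa$, fix a sufficiently small $r<1$, and set $\kappa_0=r/2$. The functions $\Phi_{\pm\pi/4}$ join to form one holomorphic function on the right half of the disk $|\kappa|\le r$.

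Apply Cauchy's formula to this half-disk, apply Cauchy's theorem to the two left quadrants, and add the results. The origin does not contribute, because the functions are bounded. For $0<\kappa\le\kappa_0$ we obtain

$$
\Phi(\kappa)=-\int_0^r\frac{\omega(k)\,dk}{k+\kappa}+\int_\Gamma\frac{J(\kappa')\,d\kappa'}{\kappa'-\kappa}. \tag{5.1}
$$

Here $\Gamma$ consists of the circle $|\kappa'|=r$, on which $J$ is bounded, and its vertical diameter, on which $J=O(e^{-7/|\kappa'|})$ by (4.3).

*The remainder.* Expand both kernels in (5.1) through order $\kappa^{N-1}$. By uniqueness of asymptotic expansions, the resulting coefficients are the $c_n$. Since $|1-\kappa/\kappa'|\ge1/2$ on $\Gamma$,

$$
\frac{\Phi-\sum_{n<N}c_n\kappa^n}{\kappa^N}=(-1)^{N+1}\int_0^r\frac{\omega(k)\,dk}{k^{N+1}(1+\kappa/k)}+O(r^{-N})+O(N!\,7^{-N}), \tag{5.2}
$$

uniformly in $\kappa$ and $N\ge1$. With (4.9) and $t=A/k$, the integral becomes

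$$
\frac{C}{A^N(A+N\kappa)}\int_{A/r}^\infty\frac{t^Ne^{-t}\,[1+O(\ln t/t)]}{1+\mu(t-N)}\,dt,\qquad \mu=\frac{\kappa}{A+N\kappa}\le\frac1N .
$$

The factor $[1+\mu(t-N)]^{-1}$ is at most $1+N/t$. It differs from $1-\mu(t-N)$ by at most $(t-N)^2/(Nt)$. Under the probability density $t^Ne^{-t}/N!$, both $t-N$ and $(t-N)^2/t$ have mean $1$, and the range $t<A/r$ is negligible. The last integral is therefore $N!\,[1+O(\ln N/N)]$, uniformly in $\kappa$.

Since $A<7$, the other terms in (5.2) are exponentially smaller. This proves (1.2). Dividing (1.2) by $\kappa^N$ and letting $\kappa\to0$ proves (1.3).

*Optimal truncation.* The leading factor in (1.2) is smallest in magnitude at $N=A/\kappa+O(1)$. For bounded $N$ the error is of the order of a power of $\kappa$, and so is larger. Stirling's formula gives

$$
\min_N\Big|\Phi-\sum_{n<N}c_n\kappa^n\Big|\sim e^{-15/8}\sqrt{\frac2{\pi A\kappa}}\;2^{-\sqrt2/\kappa}\qquad(\kappa\to0). \tag{5.3}
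$$

This is asymptotically half the magnitude of the first omitted term.

*Borel sum.* Summing the integral expressions for $c_n\zeta^n/n!$ gives

$$
B(\zeta)=-\int_0^r\omega(k)\,e^{-\zeta/k}\frac{dk}k+\int_\Gamma J(\kappa')\,e^{\zeta/\kappa'}\frac{d\kappa'}{\kappa'} . \tag{5.4}
$$

By (4.3) and (4.9), this function is holomorphic for ${\rm Re}\,\zeta>-A$, $|{\rm Im}\,\zeta|<7$. On the smaller half-strip ${\rm Re}\,\zeta\ge-\ln2$, $|{\rm Im}\,\zeta|\le\pi/2$, both $B$ and $B'$ are $O(e^{{\rm Re}\,\zeta/r})$.

Multiply (5.4) by $e^{-\zeta/\kappa}/\kappa$ and integrate over $\zeta>0$. For $\kappa\le\kappa_0$ the double integrals converge absolutely and reproduce (5.1). This proves (1.4).

*Convergent series.* We use the classical passage from Borel sums to factorial series, due to Watson and Nevanlinna (see Ref. [14]). The map $\zeta=-\ln(1-v)$ takes the unit disk into the smaller half-strip. The generating function of the Stirling numbers gives

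$$
B'\big(-\ln(1-v)\big)=\sum_{n\ge0}\frac{d_n}{n!}v^n .
$$

The left side is $O(|1-v|^{-1/r})$. Cauchy's inequality on $|v|=1-1/n$ then gives $d_n/n!=O(n^{1/r})$. Integrating (1.4) by parts,

$$
\Phi=1+\int_0^1(1-v)^{1/\kappa-1}\sum_{n\ge0}\frac{d_n}{n!}v^n\,dv .
$$

The $n$th beta integral is $n!\,\kappa^{n+1}/\prod_{j=1}^n(1+j\kappa)$, which is $O(n^{-1/\kappa})$. Since $1/\kappa\ge2/r>1+1/r$, the integrated series converges absolutely, and termwise integration is justified. This proves (1.5) and completes the proof of the theorem. ∎

## VI. Stability analysis of the solutions

We defined $H_{\rm sh}$ by the existence of one-dimensional solutions. That it is also the limit of stability was found at leading order in Ref. [4], and numerically for $\kappa<1.1495$ in Ref. [5]. Our formulas resolve exponentially small terms, so we need the exact statement for small $\kappa$.

The second variation of the free energy is [15]

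$$
\delta^2{\cal F}=\int\Big[\kappa^{-2}|\nabla\tilde f|^2+(3f^2+q^2-1)\tilde f^2+4fq\tilde f\tilde q_y+f^2|\tilde{\bf q}|^2+|\nabla\times\tilde{\bf q}|^2\Big]d^3r,
$$

where $y$ is the direction of the screening current. We show that $\delta^2{\cal F}\ge0$ on the branch $z_0>z_*$. By (3.6), $dH/df_0<0$ on this branch, and it covers every field $0<H<H_{\rm sh}$.

### A. One-dimensional perturbations

Let $Q[\tilde f,\tilde q_y]$ be the quadratic form, per unit area, for perturbations depending only on $x$. The linearized equations have the two solutions

$$
j_1=(f',q'),\qquad j_2=\partial(f,q)/\partial f_0 .
$$

Both decay exponentially, because they are tangent to the stable manifold of the hyperbolic equilibrium $(f,q)=(1,0)$.

For perturbations $(f'\phi,q'\chi)$ with compact support in $x>0$, integration by parts gives

$$
Q=\int_0^\infty\left[\kappa^{-2}f'^2\phi'^2+q'^2\chi'^2-2fqf'q'(\phi-\chi)^2\right]dx\ge0 .
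$$

By density, $Q\ge0$ for all $H^1$ perturbations vanishing at $x=0$.

The vectors $j_1(0)=(0,H)$ and $j_2(0)=(1,dq_0/df_0)$ are independent. Every perturbation is therefore a combination of $j_1$ and $j_2$ plus a part vanishing at $x=0$, and the two parts are $Q$-orthogonal. On the span of $j_1$ and $j_2$ only boundary terms remain:

$$
Q_{11}=-f_0^2q_0H>0,\qquad Q_{12}=-H\frac{dH}{df_0},\qquad Q_{22}=-\frac{dH}{df_0}\frac{dq_0}{df_0}.
$$

Differentiating (2.2) at $x=0$ with respect to $f_0$, we find

$$
Q_{11}Q_{22}-Q_{12}^2=-\kappa^{-2}f''(0)\,H\,\frac{dH}{df_0}>0 .
$$

Thus $Q\ge0$.

### B. Three-dimensional perturbations

It suffices to consider smooth perturbations of bounded support. At each point of the surface, let $\tilde h(x)$ be the decaying solution of

$$
-\partial_x\big(f^{-2}\partial_x\tilde h\big)+\tilde h=-\partial_x\big(2q\tilde f/f\big),\qquad \tilde h(0)=0 . \tag{6.1}
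$$

Put $V=(\partial_x\tilde h-2fq\tilde f)/f^2$, so that $\partial_xV=\tilde h$. In $\delta^2{\cal F}$ use the inequality

$$
|\nabla\times\tilde{\bf q}|^2\ge2\tilde h\,(\partial_x\tilde q_y-\partial_y\tilde q_x)-\tilde h^2 .
$$

Integrating by parts and minimizing pointwise over $\tilde{\bf q}$ gives

$$
\delta^2{\cal F}\ge\int d^2r_\parallel\left\{Q[\tilde f,V]+\int_0^\infty\left[\frac{(\partial_y\tilde f)^2}{\kappa^2}-\frac{(\partial_y\tilde h)^2}{f^2}\right]dx\right\}, \tag{6.2}
$$

where the outer integral runs over the surface.

Multiplying (6.1) by $\tilde h$, integrating, and completing a square shows that $\int\tilde h^2dx\le\int q^2\tilde f^2dx$. The same inequality holds for the $y$ derivatives, since they also satisfy (6.1). The right side of (6.2) is therefore nonnegative whenever $\kappa^2q_0^2\le f_0^2$.

On our branch $\kappa^2q_0^2/f_0^2=2\epsilon g_0\sigma_0=O(\epsilon)$ uniformly. Hence, for small $\kappa$, there is no unstable mode at any field below $H_{\rm sh}$.

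## VII. Discussion

We have shown that the small-$\kappa$ series for the superheating field is valid to all orders and diverges factorially, and that it still determines $H_{\rm sh}$ exactly. Equation (1.2) also shows that successive partial sums of high order lie on opposite sides of the true field.

The growth rate has a simple interpretation. Continue the outer profile $f=\tanh(\kappa x/\sqrt2+{\rm const})$ out of the sample, from its surface value $1/\sqrt2$ to the point where it vanishes. Over this interval $2\int f\,dx=A/\kappa$. The smallest truncation error is thus set by the screening of the field on a round trip to that point.

The known coefficients provide a check on (1.3). In the table, $c_3$ and $c_4$ come from re-expanding the Padé approximant of Ref. [4] in the form quoted in Ref. [5].

| $n$ | 2 | 3 | 4 |
|---|---|---|---|
| $c_n$ | $-0.317$ | $0.612$ | $-2.14$ |
| leading term of (1.3) | $-0.207$ | $0.634$ | $-2.59$ |

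The signs and approximate sizes are already right at these low orders. If the optimal order $N\approx A/\kappa$ is extrapolated to $\kappa=0.5$, it is about two. This is consistent with the observation in Ref. [4] that the third term adds little, whereas resummation helps considerably.

We have not given a numerical value for $\kappa_0$. Only the bounds (2.6) and (2.7) are proved for all $\kappa$. Whether (1.4) and (1.5) hold throughout the type-I range $\kappa<1/\sqrt2$ is not settled here.
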